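\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\title{The relative Cauchy evolution of the Dirac field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newenvironment{proof*}{\smallskip\par\noindent\emph{Proof. }
 \ignorespaces}{\hfill$\Box$\smallskip\par\ignorespaces}

\newcommand{\Test}{C^{\infty}_0}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\alg}[1]{\mathcal{#1}}
\newcommand{\ep}{\epsilon}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Sanders' theorem that the variation of the relative
Cauchy evolution of the locally covariant Dirac field is a commutator with the
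stress-energy-momentum tensor. An exact identity for the remainder shows that
the variation exists in the $C^*$-norm, without differentiating any fundamental
solution. Unitarity then reduces the theorem to the real part of a quadratic
form, to which the variation of the spin connection does not contribute. No
Christoffel symbols are computed, and the perturbation of the metric may have
any compact support.
\end{abstract}

\section{Introduction}\label{sec_intro}

A locally covariant quantum field theory is defined on all globally hyperbolic
spacetimes at once, so one may ask how its observables respond to a change of
the metric. Brunetti, Fredenhagen and Verch \cite{BFV} encoded this response in
an automorphism, the relative Cauchy evolution, and showed that for the free
scalar field its variation is a commutator with the stress-energy-momentum
tensor. Sanders \cite{Sanders,Thesis} constructed the free Dirac field as a
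locally covariant theory and obtained the same conclusion for it. In this paper
we will give a simpler proof of his result, Theorem \ref{thm_RCE} below,
including the construction of the theory and of its relative Cauchy evolution.

The original proof has an analytic and a geometric part. The first writes the
evolution in terms of cut-off functions and the fundamental solution of the
perturbed Dirac operator, and differentiates the latter in the metric, taking
its differentiability for granted. (For the scalar field a weak form of
differentiability was proved with energy estimates in \cite{FV}; see also
\cite{Ferguson} for related work on fermionic theories.) The second is a long
coordinate computation of the variation of the Dirac operator. One could quote
the variation formula of Bourguignon and Gauduchon \cite{BG} instead, but this
only moves the computation elsewhere: in Lorentzian signature it is derived in
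\cite{BGM} from the Riccati and Codazzi equations on an auxiliary cylinder.

We will need neither of these two derivatives. For the analytic part we use an
exact expression for the second order remainder, which contains only
unperturbed fundamental solutions. It is estimated with the same formula that
makes the one-particle inner product positive. For the geometric part we note
that the generator of a family of unitaries is determined by a real quadratic
form. This form only sees the totally antisymmetric part of the variation of the
spin connection, which vanishes by Cartan's structure equation.

Both steps build on known ideas. The maps that compare the two dynamics are
M{\o}ller maps, see \cite{DF} and, for Dirac fields, \cite{LV,MV}. It is also
well known that varying the spin connection does not contribute to the classical
stress-energy-momentum tensor (see e.g.\ \cite{BBMS} appendix A.2 and cf.\
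\cite{FR}), and the real part of the Lagrangian is used to compute this tensor
in \cite{BGM}. Our contribution is the remainder estimate and the use of
unitarity, which together make this classical cancellation suffice for the
quantum theorem.

The paper is arranged as follows. Section \ref{sec_math} fixes the notation and
states the standard results that we assume. Section \ref{sec_CL} constructs the
one-particle space. In subsection \ref{ssec_quant} we quantise it and in
subsection \ref{ssec_RCE} we prove the theorem. A remark after the proof
explains our choice of signs, on which \cite{Sanders} is not uniform. We close
with some conclusions.

Our notation mostly follows \cite{Sanders}, by which we always mean the preprint
of November 2009, but none of its results will be used. Its discussion of
Hadamard states and of the uniqueness of the theory is independent of Theorem
\ref{thm_RCE} and will not concern us.

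\section{Mathematical preliminaries}\label{sec_math}

In this section we collect the definitions and the three published results on
which the proof relies.

\subsection{Spin spacetimes and the Dirac operator}

A \emph{spin spacetime} $M=(\mathcal{M},g,SM,\pi)$ is a connected, oriented and
time-oriented globally hyperbolic manifold of signature $(+,-,-,-)$ with a
principal $Spin^0_{1,3}$-bundle $SM$ and an equivariant, base-point preserving
map $\pi$ from $SM$ to the bundle of oriented, time-oriented orthonormal frames.
A \emph{morphism} is a map of principal bundles that intertwines the maps $\pi$
and covers an isometric embedding which preserves both orientations and has a
causally convex image. It is a \emph{Cauchy morphism} if this image contains a
Cauchy surface.

Fix $4\times4$-matrices $\gamma_a$ with
$\gamma_a\gamma_b+\gamma_b\gamma_a=2\eta_{ab}I$ and a Hermitean matrix $A$ such
that $n^aA\gamma_a$ is Hermitean for all real $n$ and positive definite for
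future pointing time-like $n$. Let $DM$ be the associated spinor bundle. The
adjoint of a spinor $u$ is the cospinor $u^+:=u^*A$, the inverse of this map is
also written as $^+$, and the pairing of cospinors with spinors is denoted by
juxtaposition.

A local section of $SM$ trivialises $DM$ and determines an orthonormal frame
$e_a$ with dual frame $\theta^a$. Latin indices refer to this frame and are
moved with $\eta$. The Levi-Civita connection forms $\omega_{ab}=-\omega_{ba}$
satisfy
\begin{equation}\label{eqn_Cartan}
d\theta_a+\omega_{ab}\wedge\theta^b=0,
\end{equation}
and the spin connection and the Dirac operator of mass $m\ge0$ are
\begin{equation}\label{eqn_P}
\nabla=d+\tfrac14\omega_{bc}\gamma^b\gamma^c,\qquad P=-i\gamma^a\nabla_a+m.
\end{equation}
For a covector $\xi$ we put $\gamma(\xi):=\xi_a\gamma^a$. Integrals are taken
over $\mathcal{M}$ with the metric volume form. Since $\gamma$ and $^+$ are
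parallel, we have for a function $\chi$, a spinor field $w$ and a test-spinor
$k\in\Test(DM)$
\begin{equation}\label{eqn_rules}
P(\chi w)=\chi Pw-i\gamma(d\chi)w,\qquad \int(Pk)^+w=\int k^+Pw.
\end{equation}

\subsection{Some standard results}\label{ssec_std}

\begin{enumerate}
\item[(a)] Every globally hyperbolic spacetime has a \emph{Cauchy temporal
function}, i.e.\ a smooth surjection $t$ onto $\R$ such that $dt$ is time-like
and future pointing and all level sets are Cauchy surfaces \cite{BS}.
\item[(b)] There are unique linear maps $S^{\pm}:\Test(DM)\to C^{\infty}(DM)$
with $PS^{\pm}u=S^{\pm}Pu=u$ and $\supp S^{\pm}u\subset J^{\pm}(\supp u)$, and
they are continuous (\cite{Dimock} Theorem 2.1, \cite{BGP} section 3.4).
\item[(c)] For every complex inner product space $\Hs$ there is a unital
$C^*$-algebra $\mathrm{CAR}(\Hs)$, generated by elements $a^*(\xi)=a(\xi)^*$
which are linear in $\xi\in\Hs$ and satisfy $\{a^*(\xi),a^*(\xi')\}=0$ and
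$\{a(\xi),a^*(\xi')\}=(\xi,\xi')I$. It is unique up to an isomorphism preserving
the generators, and $\|a^*(\xi)\|=\|\xi\|$ (\cite{BR} Theorem 5.2.5). Hence
isometries induce injective $^*$-homomorphisms and unitaries induce
$^*$-isomorphisms.
\end{enumerate}
We also use two elementary facts about globally hyperbolic spacetimes
(\cite{ONeill} Ch.\ 14). If $K$ is compact and $C$ is a Cauchy surface, then
$J^{\pm}(K)\cap J^{\mp}(C)$ is compact, and both ends of an inextendible causal
curve eventually stay outside $K$.

\section{The classical Dirac field}\label{sec_CL}

We set $S:=S^+-S^-$ and define
\begin{equation}\label{eqn_form}
\Hs_M:=\Test(DM)/P\Test(DM),\qquad (u,u'):=-i\int u^+Su'.
\end{equation}
By (\ref{eqn_rules}) and $PS=SP=0$ this form depends only on the classes
$[u],[u']\in\Hs_M$. A \emph{transition function} is a smooth function
$\chi:\mathcal{M}\to[0,1]$ which equals $0$ to the past of one Cauchy surface
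and $1$ to the future of another. The following formulae will give us
positivity, the time-slice axiom and the one estimate that we need.

\begin{lemma}\label{lem_chi}
The form (\ref{eqn_form}) is an inner product on $\Hs_M$, and for every
transition function $\chi$
\begin{equation}\label{eqn_chi}
[u]=[-i\gamma(d\chi)Su],\qquad (u,u')=\int(Su)^+\gamma(d\chi)Su'.
\end{equation}
\end{lemma}
\begin{proof*}
The spinor field $k:=S^+u-\chi Su=(1-\chi)S^+u+\chi S^-u$ has compact support
and $Pk=u+i\gamma(d\chi)Su$. This is the first formula. Inserting it in
(\ref{eqn_form}) gives the second, which is Hermitean. Now let $\chi$ be a
non-decreasing function of a Cauchy temporal function. The integrand of $(u,u)$
is then non-negative and vanishes only where $\gamma(d\chi)Su=0$. Hence
$(u,u)\ge0$, and $(u,u)=0$ implies $[u]=0$ by the first formula.
\end{proof*}
Since the form is Hermitean we may also write it as
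\begin{equation}\label{eqn_form2}
(u,u')=i\int(Su)^+u'.
\end{equation}

\begin{proposition}\label{prop_functor}
For every morphism $N\to M$, extension by zero defines an isometry
$\Hs_N\to\Hs_M$. It is surjective for Cauchy morphisms.
\end{proposition}
\begin{proof*}
We view $N$ as a causally convex open subset of $M$. The maps
$u\mapsto(S^{\pm}_Mu)|_N$ on $\Test(DN)$ have the properties in (b), so they
equal $S^{\pm}_N$. This proves the first claim. If $N$ contains a Cauchy surface
of $M$, every inextendible time-like curve of $M$ meets $N$ in a single
inextendible piece, so the Cauchy surfaces of $N$ are Cauchy surfaces of $M$.
By (a) we can choose two of them, $C^-$ earlier than $C^+$, and a partition of
unity $\chi,1-\chi$ subordinate to the cover $I^+(C^-),I^-(C^+)$ of $M$. Then
$\supp d\chi\subset I^+(C^-)\cap I^-(C^+)\subset N$, so by (\ref{eqn_chi}) every
class has a representative supported in $N$.
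\end{proof*}

\section{The locally covariant quantum Dirac field}\label{sec_LC}

We now quantise the spaces $\Hs_M$ and study how the result depends on the
metric.

\subsection{Quantisation}\label{ssec_quant}

Let $\alg{F}_M:=\mathrm{CAR}(\Hs_M)$ and let $\alg{B}_M$ be its even subalgebra.
For a test-spinor $u$ and a test-cospinor $v$ we define
\[
\psi^+(u):=a^*([u]),\qquad \psi(v):=\psi^+(v^+)^*,\qquad
B(u\oplus v):=\psi^+(u)+\psi(v).
\]
These are $\alg{F}_M$-valued distributions, because $\|\psi^+(u)\|^2=(u,u)$ is
continuous in $u$. They satisfy
\begin{equation}\label{eqn_CAR}
\{\psi(v),\psi^+(u)\}=-i\Big(\int vSu\Big)I,\qquad \{\psi^+(u),\psi^+(u')\}=0.
\end{equation}
We let $P$ and $S$ act on cospinors by $Pv:=(Pv^+)^+$ and $Sv:=(Sv^+)^+$, and
componentwise on \emph{double spinors} $f=u\oplus v$.

By Proposition \ref{prop_functor} and (c), $M\mapsto\alg{F}_M$ and
$M\mapsto\alg{B}_M$ are functors into the unital $C^*$-algebras with injective
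$^*$-homomorphisms, and they map Cauchy morphisms to isomorphisms. Fields with
causally disjoint supports anti-commute by (\ref{eqn_CAR}), so the even elements
that they generate commute. Thus both functors are locally covariant quantum
field theories that satisfy the time-slice axiom, and $\alg{B}$ is causal.

\subsection{Variations of the metric}\label{ssec_RCE}

Let $M_{\ep}=(\mathcal{M},g_{\ep},SM,\pi_{\ep})$, $0\le\ep\le1$, be spin
spacetimes with a common manifold and principal bundle. We assume that $g_{\ep}$
and $\pi_{\ep}$ are smooth, jointly in $\ep$ and the point, and independent of
$\ep$ outside a compact set $K$.\footnote{Given the metrics and $\pi_0$, one
obtains such $\pi_{\ep}$ by solving
$\partial_{\ep}e_a=-\frac12g_{\ep}^{-1}(\partial_{\ep}g_{\ep})e_a$, cf.\
\cite{BG,BGM}. We allow any other choice as well. Unlike \cite{Sanders} we do
not require $K$ to have a contractible neighbourhood.} Let
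$N^{\pm}\subset\mathcal{M}\setminus K$ be regions whose inclusions into each
$M_{\ep}$ are Cauchy morphisms, with $K$ to the future of $N^-$ and to the past
of $N^+$. By causal convexity $J^{\pm}(N^{\pm})\cap K=\emptyset$.

A subscript $\ep$ refers to $M_{\ep}$ and objects without it belong to $M_0$.
The bundle $DM$ and the map $^+$ do not depend on $\ep$. We write
\[
\delta:=\partial_{\ep}|_{\ep=0},\qquad h^{\alpha\beta}:=\delta g^{\alpha\beta},
\qquad V_{\ep}:=P_{\ep}-P,
\]
and note that $h$ and the coefficients of $V_{\ep}$ are supported in $K$.

By Proposition \ref{prop_functor} there are unique unitaries
$\tau^{\pm}_{\ep}:\Hs\to\Hs_{\ep}$ with $\tau^{\pm}_{\ep}[u]=[u]_{\ep}$ whenever
$\supp u\subset N^{\pm}$. The \emph{relative Cauchy evolution} $\beta_{\ep}$ is
the automorphism of $\alg{F}_{M_0}$ induced by the unitary
\[
r_{\ep}:=(\tau^+_{\ep})^{-1}\tau^-_{\ep}.
\]
In other words, it is the composition of the time-slice isomorphisms along
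$M_0\leftarrow N^-\to M_{\ep}\leftarrow N^+\to M_0$.

\subsubsection{The stress-energy-momentum tensor}

For spinor fields $w',w$ we set
\[
T_{ab}(w',w):=-\tfrac{i}{2}\left(w'^+\gamma_{(a}\nabla_{b)}w
-\nabla_{(a}w'^+\gamma_{b)}w\right),
\]
so that $T_{ab}(w,w)=\mathrm{Im}(w^+\gamma_{(a}\nabla_{b)}w)$ is the classical
stress-energy-momentum tensor (see Remark \ref{rem_signs} for the sign). A
partial integration gives
\begin{equation}\label{eqn_L}
\int h^{ab}T_{ab}(w',w)=\int w'^+Lw,\qquad
Lw:=-\tfrac{i}{2}\left(h^{ab}\gamma_a\nabla_bw+\nabla_a(h^{ab}\gamma_bw)\right).
\end{equation}

As in \cite{Sanders} the quantised tensor is defined by point-splitting. In a
local trivialisation
\[
T^s_{ab}(x,y):=-\tfrac{i}{2}\left(\psi^+(x)\gamma_{(a}\nabla_{b)}\psi(y)
-\nabla_{(a}\psi^+(x)\gamma_{b)}\psi(y)\right).
\]
By (\ref{eqn_CAR}) and $[XY,Z]=X\{Y,Z\}-\{X,Z\}Y$, taking the commutator with
$\psi^+(u)$ replaces $\psi(y)$ by the smooth function $-iSu(y)$. We may then put
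$y=x$, with a result that is independent of the trivialisation. Abbreviating
$[T(h),\,\cdot\,]:=\int h^{ab}(x)[T^s_{ab}(x,x),\,\cdot\,]$, the partial
integration in (\ref{eqn_L}) yields
\begin{equation}\label{eqn_comm}
[T(h),\psi^+(u)]=-i\psi^+(LSu),\qquad [T(h),\psi(v)]=-[T(h),\psi^+(v^+)]^*,
\end{equation}
where the second equality follows from $T^s_{ab}(x,y)^*=T^s_{ab}(y,x)$.

The frames $e_a$ of a fixed section of $SM$ vary by
$\delta e_a=\lambda_a{}^be_b$. As all $\pi_{\ep}$ are equivariant, $\lambda$ is
a globally defined tensor field, supported in $K$. Varying
$g_{\ep}^{-1}=\eta^{ab}e_a\otimes e_b$ gives $h_{ab}=\lambda_{ab}+\lambda_{ba}$.
The next lemma is all that we need to know about $\delta P$.

\begin{lemma}\label{lem_real}
If $\lambda$ is symmetric, then
$\mathrm{Re}(w^+\delta P\,w)=\frac12h^{ab}T_{ab}(w,w)$ for every spinor field
$w$.
\end{lemma}
\begin{proof*}
We have $\lambda=\frac12h$. With $\kappa_{abc}:=(\delta\omega_{bc})(e_a)$,
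equation (\ref{eqn_P}) gives
$\delta P=-\frac{i}{2}h^{ab}\gamma_a\nabla_b
-\frac{i}{4}\kappa_{abc}\gamma^a\gamma^b\gamma^c$, so
\[
\mathrm{Re}(w^+\delta P\,w)=\tfrac12h^{ab}T_{ab}(w,w)
+\tfrac14\kappa_{abc}\,\mathrm{Im}(w^+\gamma^a\gamma^b\gamma^cw).
\]
The last factor is totally antisymmetric in $a,b,c$, by the Clifford relations
and because $w^+\gamma^dw$ is real. On the other hand
$\delta\theta_a=-\frac12h_{ab}\theta^b$, so the variation of (\ref{eqn_Cartan})
reads
\[
\left(\kappa_{cab}-\tfrac12\nabla_ch_{ab}\right)\theta^c\wedge\theta^b=0.
\]
Taking the wedge product with $\theta^a$ removes the term with the symmetric
tensor $h$ and shows that the totally antisymmetric part of $\kappa$ vanishes.
\end{proof*}

\subsubsection{Relative Cauchy evolution}

We choose an auxiliary positive definite Hermitean metric on $DM$ and let
$\|\cdot\|_K$ be the corresponding $L^2$-norm over $K$.

\begin{lemma}\label{lem_bound}
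There is a $C>0$ such that $\|[k]_{\ep}\|\le C\|k\|_K$ for all sufficiently
small $\ep\ge0$ and all test-spinors $k$ supported in $K$.
\end{lemma}
\begin{proof*}
Let $t$ be a Cauchy temporal function for $g_0$. As $K$ is compact, $dt$ is also
time-like and future pointing for $g_{\ep}$ when $\ep$ is small. The ends of an
inextendible $g_{\ep}$-time-like curve lie outside $K$, where they are
$g_0$-time-like, so $t$ takes every real value on the curve exactly once. Hence
$t$ is a Cauchy temporal function for $g_{\ep}$ too.

Fix a transition function $\chi=\rho\circ t$ with $\rho'\ge0$ everywhere and
$\rho'>0$ on $t(K)$. The Hermitean form $w^+\gamma_{\ep}(d\chi)w$ is
non-negative, and on $K$ it is positive definite, uniformly for small $\ep$.
Applying first (\ref{eqn_chi}) and then (\ref{eqn_form}) on $M_{\ep}$ we find
\[
\|S_{\ep}k\|_K\le C_1\|[k]_{\ep}\|,\qquad
\|[k]_{\ep}\|^2\le C_2\|k\|_K\|S_{\ep}k\|_K,
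\]
with constants independent of $\ep$ and $k$. We can take $C=C_1C_2$.
\end{proof*}

\begin{proposition}\label{prop_rem}
For every test-spinor $u$ we have
\begin{equation}\label{eqn_rem}
\tau^+_{\ep}\big(r_{\ep}[u]-[u-V_{\ep}Su]\big)=[V_{\ep}S^+V_{\ep}Su]_{\ep},
\end{equation}
and $r_{\ep}[u]=[u]-\ep[\delta P\,Su]+O(\ep^2)$ in the norm of $\Hs$.
\end{proposition}
\begin{proof*}
We first claim that
\[
\tau^{\pm}_{\ep}[u]=[u+V_{\ep}S^{\pm}u]_{\ep}.
\]
If $u=Pk$ for a test-spinor $k$ both sides vanish, because
$u+V_{\ep}S^{\pm}u=P_{\ep}k$. If $\supp u\subset N^{\pm}$ both sides equal
$[u]_{\ep}$, because $\supp S^{\pm}u$ does not meet $K$. By Proposition
\ref{prop_functor} every $u$ is a sum of these two kinds, which proves the
claim. The left-hand side of (\ref{eqn_rem}) is therefore the class of
\[
(u+V_{\ep}S^-u)-(u+V_{\ep}S^+u)+(V_{\ep}Su+V_{\ep}S^+V_{\ep}Su)
=V_{\ep}S^+V_{\ep}Su.
\]
The coefficients of $V_{\ep}$ and all their derivatives are $O(\ep)$ and $S^+$
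is continuous, so $\|V_{\ep}S^+V_{\ep}Su\|_K=O(\ep^2)$. Also
$\|(V_{\ep}-\ep\,\delta P)Su\|_K=O(\ep^2)$. As $\tau^+_{\ep}$ is unitary, the
expansion follows from Lemma \ref{lem_bound}.
\end{proof*}

\begin{theorem}\label{thm_RCE}
For every double test-spinor $f$ the map $\ep\mapsto\beta_{\ep}B(f)$ is
differentiable at $0$ in the $C^*$-norm, with a remainder $O(\ep^2)$, and
\begin{equation}\label{eqn_main}
\delta(\beta_{\ep}B(f))=-B(\delta P\,Sf)
=-\frac{i}{2}\int\delta g^{\alpha\beta}(x)\,e^a_{\alpha}e^b_{\beta}
\left[T^s_{ab}(x,x),B(f)\right],
\end{equation}
where $\theta^a=e^a_{\alpha}dx^{\alpha}$. In terms of functional derivatives,
\[
\frac{\delta}{\delta g^{\alpha\beta}(x)}(\beta_gB(f))
=-B\left(\frac{\delta}{\delta g^{\alpha\beta}(x)}P_g\,Sf\right)
=-\frac{i}{2}e^a_{\alpha}e^b_{\beta}\left[T^s_{ab}(x,x),B(f)\right].
\]
\end{theorem}
\begin{proof*}
Taking adjoints and using (\ref{eqn_comm}) reduces the statement to
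$f=u\oplus0$. The differentiability and the first equality are then Proposition
\ref{prop_rem}, because $\|\psi^+(k)\|=\|[k]\|$.

For the second equality we may assume that $\lambda$ is symmetric. Indeed, let
$\sigma$ be its antisymmetric part. The Lorentz transformations
$\exp(-\ep\sigma)$ of the tangent spaces of $M_0$ lift to automorphisms
$\phi_{\ep}$ of $SM$ which equal the identity outside $K$. Replacing $\pi_{\ep}$
by $\pi_{\ep}\circ\phi_{\ep}$ turns $\lambda$ into $\lambda-\sigma$. It changes
$M_{\ep}$ by an isomorphism which is the identity over $N^{\pm}$, so it does not
affect $\beta_{\ep}$ or, by the first equality, $B(\delta P\,Sf)$.

Put $w:=Su$. Differentiating $\|r_{\ep}[u]\|^2=\|[u]\|^2$ gives
$\mathrm{Re}\,(u,\delta P\,w)=0$, which by (\ref{eqn_form2}) means that
$\int w^+\delta P\,w$ is real. Lemma \ref{lem_real} and (\ref{eqn_L}) now show
that
\begin{equation}\label{eqn_action}
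\int w^+\delta P\,w=\tfrac12\int h^{ab}T_{ab}(w,w)=\tfrac12\int w^+Lw.
\end{equation}
Thus the sesquilinear form $(u',(\delta P-\frac12L)Su)$ vanishes for $u'=u$, and
by polarisation it vanishes identically. Hence $[\delta P\,Su]=\frac12[LSu]$,
and (\ref{eqn_comm}) gives
$-\psi^+(\delta P\,Su)=-\frac{i}{2}[T(h),\psi^+(u)]$.
\end{proof*}

By the Leibniz rule $\delta(\beta_{\ep}X)=-\frac{i}{2}[T(h),X]$ holds for all
polynomials $X$ in the smeared fields, in particular for the even ones that
generate $\alg{B}_{M_0}$.

\begin{remark}\label{rem_signs}
Since $Pw=0$, the left-hand side of (\ref{eqn_action}) is the variation of the
action with Lagrangian $w^+Pw$. Our $T_{ab}$ is therefore twice the functional
derivative of this action with respect to the inverse metric, which is how it is
defined in \cite{Sanders}. Our sign of $S$ gives the anti-commutator
(\ref{eqn_CAR}) stated there, and with these choices the theorem reads as it
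does there. However, \cite{Sanders} also writes $S=S^--S^+$ and gives an
explicit expression for $T_{ab}$ that is minus ours. If one adopts those two
formulae instead, the second and third members of (\ref{eqn_main}) both change
sign and equal the variation of $\beta_{\ep}^{-1}$.

The sign can be checked on the flat spacetime $\R\times\mathbb{T}^3$, with
$e_0=(1+\ep s(t))\partial_t$, $s\in\Test(\R)$ and $\int s\,dt=1$. To first order
the elapsed proper time decreases by $\ep$, so a solution $w(t)$ emerges as
$w(t-\ep)$ and $\delta(\beta_{\ep}\psi^+(u))=-\psi^+(\partial_tu)$. As
$h^{00}=2s$, the theorem becomes Heisenberg's equation
$\partial_t\psi^+=i[H,\psi^+]$ for $H=-\int T_{00}\,d^3x$, which is the usual
Dirac Hamiltonian.
\end{remark}

\section{Conclusions}

We have shown that the variation of the relative Cauchy evolution of the free
Dirac field is a commutator with the stress-energy-momentum tensor. The proof
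consists of the identity (\ref{eqn_rem}), the positivity formula (\ref{eqn_chi})
and one variation of the structure equation (\ref{eqn_Cartan}). It applies to
every spin structure and every compact region of perturbation, and it
establishes that the variation exists in norm. The terms of $\delta P$ that
contain derivatives of $\delta g$, which account for most of the work in
\cite{Sanders} and \cite{BGM}, never have to be computed, because their
contribution is fixed by unitarity.

\end{document}
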